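\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\rn}{{\mathbb R}}
\newcommand{\sn}{{\mathbb S}}
\newcommand{\bn}{{\mathbb B}}
\newcommand{\hp}{{\mathbb H}P}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\g}{grad}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\begin{abstract}
Conformal self-maps of the two-sphere minimize the energy, and energy minimizers
generate the second homotopy group of any closed manifold. This article gives
four-dimensional counterparts of these facts for the intrinsic bienergy, a functional
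which is not coercive. We first show that a map from $\rn^4$ to $\sn^4$ of non-zero
degree has bienergy at least $32\pi^2/3$, with equality exactly when it is conformal.
Then we prove a theorem of Sacks-Uhlenbeck type: if $N$ has no stable harmonic cone of
dimension three or four, $\pi_4(N)$ is generated by classes in which the bienergy
attains its minimum, and all the minimizers in these classes are conformal
reparametrizations of harmonic maps from the round $\sn^4$. The main step is an
existence theorem for harmonic maps: for $m=3,4,5$, and without stable cones up to
dimension $m$, the group $\pi_m(N)$ is generated by smooth harmonic maps from the round
$\sn^m$. We also give an explicit curvature condition which rules out stable cones.
\end{abstract}

\title[Minimizing biharmonic maps and conformality]{Minimizing biharmonic maps and conformality in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
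\maketitle

\section{Introduction}

Three facts tie the energy of maps from the two-sphere to conformal geometry. Conformal
self-maps of $\sn^2$ are minimizers. For any closed target, the second homotopy group is
generated by classes containing a minimizer (\cite{SaU}). Finally, all these minimizers
are conformal.

For the bienergy the critical dimension is four, and Eells and Lemaire asked what remains
of the two-dimensional existence theory in such a dimension (\cite[Section~8]{EL}).
Loubeau and Ou found that the inverse stereographic projection is proper biharmonic on
$\rn^4$ and on no other Euclidean space (\cite{LO}), and Baird and Ou related conformal
biharmonic maps in dimension four to Yamabe equations (\cite{BO}). B\'erard showed that
lower order terms make the bienergy conformally invariant (\cite{Be}), and Branding,
Nistor and Oniciuc proved that the identity of $\sn^4$ is stable for the corrected
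functional (\cite{BNO1,BNO2}).

Much less is known about absolute minimizers. For the extrinsic functionals, which control
the $W^{2,2}$-norm, maps of degree one were studied in~\cite{XY,An} and minimizing
sequences were decomposed into bubbles in~\cite{GN}; see~\cite{LRT} for the present state
of that theory. The intrinsic bienergy gives no such control. Its existence theory has
relied on non-positive curvature (\cite{BM}), in which case $\pi_4(N)=0$, or on a weak
notion of solution (\cite{Mo}). As far as we know, no minimizer had been found in a
non-zero class of $\pi_4(N)$, even for $N=\sn^4$.

We obtain a version of each of the three facts. Theorem~\ref{thm1} is a sharp lower bound
for the bienergy of homotopically non-trivial maps from $\rn^4$ to any closed manifold.
It shows that the inverse stereographic projection has the least bienergy among all maps
of non-zero degree. Our main result, Theorem~\ref{thm3}, states that, when the target has
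no stable cones, $\pi_4(N)$ is generated by classes containing smooth minimizers. It also
identifies every minimizer in these classes: up to a conformal change of variable, it is a
harmonic map of the round four-sphere. This is the property which replaces conformality.

The proof does not use minimizing sequences. The bienergy of a map dominates the energy of
all its conformal reparametrizations, and these form a sweep-out to which Morse theory
applies. Karpukhin and Stern (\cite{KS}) used such sweep-outs to construct non-constant
harmonic maps, but without information on their homotopy class. Our new observation is
that, on a round sphere, the unstable disc of a critical point of least index is its own
conformal orbit, so that the cell it contributes is attached along its own homotopy class.
This gives Theorem~\ref{thm2}, which extends the Sacks-Uhlenbeck generation theorem to
harmonic maps from $\sn^3$, $\sn^4$ and $\sn^5$.

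The analysis comes from~\cite{KS} and~\cite{Hsu}. The use of conformal orbits goes back to
Hersch, Li and Yau, and El Soufi (\cite{He,LY,ES}), and their relation to harmonic maps of
low index was exploited by Rivi\`ere (\cite{Ri}).

Our results have two limitations. As in dimension two, minimizers are obtained in a
generating set of classes and not in every class. Unlike in dimension two, we need an
assumption on the target, and we do not know if the existence of minimizers survives
without it.

\section{Biharmonicity and stability}

Throughout, $(N,h)$ is a closed connected Riemannian manifold, isometrically embedded in
some $\rn^L$, and $\sn^m$ is the round unit sphere.

\begin{de}
The {\em energy} and the {\em bienergy} of a smooth map $\phi:(M,g)\to(N,h)$ are
$$E(\phi)=\tfrac12\int_M|d\phi|^2\,v_g,\qquad
E^2(\phi)=\tfrac12\int_M|\tau(\phi)|^2\,v_g,$$
where $\tau(\phi)=\tr\nabla d\phi$. Their critical points, for compactly supported
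variations, are the {\em harmonic} and the {\em biharmonic} maps. A biharmonic map is
{\em proper} if it is not harmonic.
\end{de}

On $\rn^m$, precomposing with $x\mapsto tx$ multiplies the bienergy by $t^{4-m}$, so only
for $m=4$ can it detect homotopy classes. We consider maps on $\rn^4$ which extend
smoothly over the point at infinity.

\begin{de}
Let $\sigma:\rn^4\to\sn^4$ be the inverse stereographic projection. For a smooth map
$\psi:\sn^4\to N$ and a free homotopy class $\alpha$ of such maps, put
$$\cB(\psi)=E^2(\psi\circ\sigma),\qquad \beta(\alpha)=\inf_{\psi\in\alpha}\cB(\psi).$$
We call $\psi\in\alpha$ a {\em minimizer} if $\cB(\psi)=\beta(\alpha)$.
\end{de}

\begin{rk}
i) If $\psi$ is a minimizer, then $\psi\circ\sigma$ is biharmonic on $\rn^4$.\\
ii) Free homotopy classes of maps $\sn^m\to N$ are the orbits of $\pi_1(N)$ in
$\pi_m(N)$. The subgroup {\em generated} by a family of maps, or of free classes, will
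mean the subgroup generated by the corresponding orbits. It is invariant under
$\pi_1(N)$, so it makes sense to say that a free class lies in it.
\end{rk}

The singularities of harmonic maps are modelled on cones, and our assumption on the target
is that these are unstable.

\begin{de}
The Hessian of the energy at a harmonic map $w:\sn^j\to N$ is
$$Q_w(V)=\int_{\sn^j}\big(|\nabla V|^2-\langle R^N(dw(e_i),V)V,dw(e_i)\rangle\big),
\qquad V\in\Gamma(w^{-1}TN).$$
Let $\mu(w)$ be its least eigenvalue with respect to the $L^2$-norm. We say that $N$ has
{\em no stable cones up to dimension $m$} if
$$\mu(w)<-\tfrac14(j-1)^2$$
for all $2\leqslant j\leqslant m-1$ and all non-constant smooth harmonic maps
$w:\sn^j\to N$.
\end{de}

\begin{rk}
i) By separation of variables and Hardy's inequality, this bound holds if and only if the
cone $w(x/|x|)$ is unstable on $\rn^{j+1}\setminus\{0\}$. It is the usual hypothesis of the
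regularity theory of stable harmonic maps (\cite{SU2,Hsu,KS}). For $m\geqslant3$ it
excludes, in particular, non-constant stable harmonic two-spheres.\\
ii) For $m=4$ we ask that $\mu<-\frac14$ on two-spheres and $\mu<-1$ on three-spheres.
Since non-constant harmonic three-spheres always satisfy $\mu\leqslant-1$ (\cite{Xin}),
the second requirement only removes the borderline case.
\end{rk}

\noindent Conventions: $\{e_i\}$ is a local orthonormal frame of the domain and repeated
indices are summed. The sectional curvature of an orthonormal pair is
$\langle R(X,Y)Y,X\rangle$, and $\Delta=\di\g$ on functions. We write $\bn$ for the open
unit ball of $\rn^{m+1}$ and $\bar u$ for the mean value of $u:\sn^m\to\rn^L$. The
{\em reach} $r_N>0$ is the largest $r$ such that points at distance less than $r$ from $N$
have a unique nearest point in $N$. These points form an open set $\Omega$, on which the
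nearest point map $\Pi:\Omega\to N$ is continuous (\cite{Fe}).

\section{The bienergy of conformal orbits}

The aim of this section is to compare the bienergy of a map with the energies of its
conformal reparametrizations, and to deduce a sharp inequality. We assume $m\geqslant3$.

For $a\in\bn$, the map
$$\gamma_a(x)=a+\frac{1-|a|^2}{|x+a|^2}\,(x+a)$$
is a conformal transformation of $\sn^m$, isotopic to the identity. Its inverse
$\gamma_{-a}$ has conformal factor $\lambda_a(x)=(1-|a|^2)/|x-a|^2$, and every conformal
transformation is an isometry followed by some $\gamma_a$. For a smooth map
$u:\sn^m\to\rn^L$ and a function $G$ on $\sn^m$,
\begin{equation}\label{change}
\int|d(u\circ\gamma_a)|^2=\int|du|^2\lambda_a^{m-2},\qquad
\int G\circ\gamma_a=\int G\,\lambda_a^{m}.
\end{equation}
When $a$ tends to $a_0\in\partial\bn$, $\gamma_a$ converges to $a_0$ almost everywhere.
Moreover $\int\lambda_a^{m-2}\to0$, because $\lambda_a^{m-2}$ is bounded in $L^{m/(m-2)}$
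and tends to zero almost everywhere. The following map is therefore continuous.

\begin{de}
The {\em conformal disc} of $u$ is $D_u:\overline\bn\to W^{1,2}(\sn^m,\rn^L)$, where
$D_u(a)=u\circ\gamma_a$ if $|a|<1$ and $D_u(a)$ is the constant map $u(a)$ if $|a|=1$.
It is smooth on $\bn$. For a smooth map $\psi:\sn^m\to N$ we put
$$E^*(\psi)=\max_{a\in\bn}E(\psi\circ\gamma_a).$$
\end{de}

For any vector field $Z$, an integration by parts gives the stress-energy identity
\begin{equation}\label{stress0}
\int\langle\tau(\psi),d\psi(Z)\rangle
=\int\Big(\tfrac12|d\psi|^2\di Z-\langle d\psi(e_i),d\psi(\nabla_{e_i}Z)\rangle\Big).
\end{equation}
Fix $p\in\sn^m$ and let $s=\langle p,\cdot\rangle$ and $X=\g s$, so that
$\nabla X=-s\,\mathrm{Id}$ and $|X|^2=1-s^2$. For $Z=F(s)X$, Equation~\eqref{stress0} reads
\begin{multline}\label{stress}
\int F\langle\tau(\psi),d\psi(X)\rangle\\
=\int\Big(\tfrac12\big[(1-s^2)F'-(m-2)sF\big]|d\psi|^2-F'\,|d\psi(X)|^2\Big).
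\end{multline}
Equation~\eqref{berard} below is a case of B\'erard's conformal invariance (\cite{Be}); we
include a short proof.

\begin{prop}\label{prop1}
For every smooth map $\psi:\sn^4\to N$ and every conformal transformation $\gamma$ of
$\sn^4$,
\begin{equation}\label{berard}
\cB(\psi)=\cB(\psi\circ\gamma)=E^2(\psi\circ\gamma)+2E(\psi\circ\gamma).
\end{equation}
Hence $\cB(\psi)\geqslant2E^*(\psi)$, with equality if and only if $\psi\circ\gamma_a$ is
harmonic for some $a\in\bn$.
\end{prop}

\begin{proof}
Let $p$ be the point omitted by $\sigma$. The flat metric is $F^2$ times the round one,
with $F=(1-s)^{-1}$, and the tension field of $\psi$ for the flat metric is
$F^{-2}(\tau(\psi)+2F\,d\psi(X))$. Thus
$$2\cB(\psi)=\int_{\sn^4}|\tau(\psi)+2F\,d\psi(X)|^2 .$$
Equation~\eqref{stress} holds for this $F$, since the boundary term on a geodesic sphere
of radius $r$ about $p$ is $O(r^2)$. As $F'=F^2$ and $(1-s^2)F'-2sF=1$, it gives
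$$\int F\langle\tau(\psi),d\psi(X)\rangle=E(\psi)-\int F^2|d\psi(X)|^2 .$$
Expanding the square, we get $\cB(\psi)=E^2(\psi)+2E(\psi)$.

The right-hand side is invariant under the isometries of $\sn^4$. The left-hand side is
invariant under the conformal transformations fixing $p$, which are the similarities of
$\rn^4$. These two subgroups generate the conformal group, and \eqref{berard} follows. For
the last statement, take $\gamma=\gamma_a$ with $a$ realizing $E^*(\psi)$; conversely, if
some $\psi\circ\gamma_a$ is harmonic, then
$\cB(\psi)=2E(\psi\circ\gamma_a)\leqslant2E^*(\psi)$.
\end{proof}

We combine this with Hersch's centre of mass argument (\cite{He}), in the form used for
general targets in~\cite[Section~2.1]{KS}.

\begin{thm}\label{thm1}
If a smooth map $\psi:\sn^4\to N\subset\rn^L$ is not null-homotopic, then
$$E^2(\psi\circ\sigma)\geqslant\tfrac{32\pi^2}{3}\,r_N^2 .$$
Equality holds if and only if $\psi$ is a conformal diffeomorphism onto a round
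four-sphere of $\rn^L$, of radius $r_N$, which is totally geodesic in $N$.
\end{thm}

\begin{proof}
The mean value of $D_\psi(a)$ depends continuously on $a\in\overline\bn$ and equals
$\psi(a)$ on $\partial\bn$. If it stayed in $\Omega$, its projection by $\Pi$ would extend
$\psi$ to the ball. So there is $a\in\bn$ such that $w=\psi\circ\gamma_a$ satisfies
$\dist(\bar w,N)\geqslant r_N$. Since $\sn^4$ has first eigenvalue $4$ and volume
$8\pi^2/3$, Proposition~\ref{prop1} yields
$$\cB(\psi)\geqslant\int|dw|^2\geqslant4\int|w-\bar w|^2\geqslant\tfrac{32\pi^2}{3}\,r_N^2 .$$
In case of equality, $w-\bar w$ is the restriction of a linear map and has constant norm
$r_N$, so $w$ is a homothety onto a round sphere of radius $r_N$. Every $w(x)$ is a nearest
point of $N$ to $\bar w$, hence $w-\bar w$ is normal to $N$ and the sphere is totally
geodesic. Conversely, a homothety onto such a sphere is harmonic, of energy
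$16\pi^2r_N^2/3$, and \eqref{berard} gives equality.
\end{proof}

\begin{cor}\label{cor1}
i) If $\psi:\sn^4\to\sn^4$ has non-zero degree, then
$E^2(\psi\circ\sigma)\geqslant32\pi^2/3$, with equality if and only if $\psi$ is a
conformal transformation.\\
ii) The same bound holds for homotopically non-trivial maps into $\hp^n$, normalized to
have maximal curvature one, with equality exactly for the conformal diffeomorphisms onto
projective lines.
\end{cor}

\begin{proof}
The unit sphere has reach one, which gives i). Embed $\hp^n$ as the rank one orthogonal
projections among quaternionic Hermitian matrices, with $|A|^2=2\tr A^2$. The points of
$\hp^n$ nearest to $A$ are the lines in its top eigenspace. If there are several of them,
the eigenvalues of $A$ satisfy $l_1=l_2\geqslant l_3\geqslant\dots$ and
$$\dist(A,\hp^n)^2=2\Big((1-l_1)^2+l_1^2+\sum_{i\geqslant3}l_i^2\Big)\geqslant1 .$$
Equality holds exactly when $2A$ is a projection of rank two, and the nearest points then
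form a projective line, which is a unit sphere centred at $A$. So the reach is one and the
spheres of Theorem~\ref{thm1} are the projective lines.
\end{proof}

\begin{rk}
In contrast with dimension two, the bound does not grow with the degree. Smith's join of
$e^{i\theta}\mapsto e^{id\theta}$ with the identity of $\sn^2$ is a harmonic map
$\sn^4\to\sn^4$ of degree $d$ (\cite{Smi}). Ding's variational construction (\cite{Di})
gives it less energy than the singular projection of $\sn^4=\sn^1*\sn^2$ onto $\sn^2$,
that is, less than $8\pi^2$. By \eqref{berard}, $\beta<16\pi^2$ in every degree. So the
bienergy does not bound $\int|d\psi|^4$, and the usual bubbling analysis does not apply to
minimizing sequences. We do not know if Smith's maps are minimizers for $|d|\geqslant2$.
\end{rk}

\section{Harmonic generators of homotopy groups}

Proposition~\ref{prop1} bounds the bienergy from below by $2E^*$. We now show that a bound
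on $E^*$ forces the existence of harmonic maps which account for the homotopy class.

\begin{thm}\label{thm2}
Let $3\leqslant m\leqslant5$ and assume that $N$ has no stable cones up to dimension $m$.
Then the class of any smooth map $\psi:\sn^m\to N$ lies in the subgroup of $\pi_m(N)$
generated by the smooth harmonic maps $\phi:\sn^m\to N$ of Morse index $m+1$ with
$E(\phi)\leqslant E^*(\psi)$. In particular, harmonic maps generate $\pi_m(N)$.
\end{thm}

We keep these hypotheses for the whole section. We may assume $\dim N\geqslant3$, since
otherwise they force $N$ to be aspherical.

As in~\cite{KS}, fix a smooth function $W\geqslant0$ on $\rn^L$ which vanishes exactly on
$N$, equals $\dist(\cdot,N)^2$ near $N$ and equals $|\cdot|^2$ outside a large ball. On
$H=W^{1,2}(\sn^m,\rn^L)$ consider, for $0<\ep\leqslant1$, the Ginzburg-Landau functional
$$E_\ep(u)=\int_{\sn^m}e_\ep(u),\qquad e_\ep(u)=\tfrac12|du|^2+\ep^{-2}W(u).$$
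It is of class $C^3$, because $D^3W$ is compactly supported and $H\subset L^{10/3}$. Its
critical points are smooth and solve $\Delta z=\ep^{-2}DW(z)$. We use three known results.
The first two only require that $N$ have no non-constant stable harmonic two-sphere.
\begin{itemize}
\item[(A)] (\cite[Theorem~2.5 and Section~2]{KS}) Let $\ep_k\to0$ and let $z_k$ be critical
points of $E_{\ep_k}$ with $E_{\ep_k}(z_k)$ bounded and index at most $I$. Then a
subsequence converges strongly in $H$ to a stationary harmonic map into $N$, which has
index at most $I$ and is stable near each point.
\item[(B)] (\cite{Hsu}, see also~\cite[Section~2]{KS}) Stable stationary harmonic maps of
bounded energy are locally compact in the strong $W^{1,2}$-topology. Consequently, the
dimension reduction of~\cite{SU1} applies: if a locally stable stationary harmonic map
from an $m$-manifold is not smooth, there is a non-constant smooth harmonic map
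$\sn^j\to N$, with $2\leqslant j\leqslant m-1$, whose cone is stable.
\item[(C)] (\cite{CS,LW1}) There are $\eta_0,r_0,C>0$, independent of $\ep$, such that a
critical point with $r^{2-m}\int_{B_r}e_\ep(z)\leqslant\eta_0$, on a ball of radius
$r\leqslant r_0$, satisfies $e_\ep(z)\leqslant Cr^{-2}$ on $B_{r/4}$.
\end{itemize}

\begin{lem}\label{lem1}
Let $\ep_k\to0$ and let $z_k$ be critical points of $E_{\ep_k}$ with $E_{\ep_k}(z_k)$
bounded and index at most $m+1$. Then a subsequence is uniformly Lipschitz and converges,
uniformly and in $H$, to a smooth harmonic map of index at most $m+1$, while
$\ep_k^{-2}W(z_k)\to0$ uniformly.
\end{lem}

\begin{proof}
By (A), (B) and the absence of stable cones, a subsequence converges in $H$ to a smooth
harmonic map $\phi$. We may assume that the functions $\ep_k^{-2}W(z_k)$ converge weakly to
a measure $\nu$. For every vector field $Z$, criticality gives
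$$\int\Big(e_{\ep_k}(z_k)\di Z-\langle dz_k(e_i),dz_k(\nabla_{e_i}Z)\rangle\Big)=0 .$$
Passing to the limit and using \eqref{stress0} for $\phi$, we find $\int\di Z\,d\nu=0$.
So $\nu$ is a constant multiple of the volume, and $e_{\ep_k}(z_k)$ converges weakly to a
bounded function. Thus, for large $k$, (C) applies on all balls of a fixed small radius,
and $e_{\ep_k}(z_k)$ is uniformly bounded. This gives the Lipschitz bound and the uniform
convergence.

Near $N$ we have $|DW|^2=4W$ and $D^2W\geqslant-C\sqrt W$. At a maximum of $W(z_k)$,
$$0\geqslant\Delta\big(W(z_k)\big)\geqslant4\ep_k^{-2}W(z_k)-C\sqrt{W(z_k)}\,|dz_k|^2 ,$$
so $\ep_k^{-2}W(z_k)=O(\ep_k^2)$.
\end{proof}

Let $\cL$ be the set of all the limits given by Lemma~\ref{lem1}, let
$\cL_c=\{\phi\in\cL: E(\phi)\leqslant c\}$, and let $G_c\subset\pi_m(N)$ be the subgroup
generated by $\cL_c$. Given a sequence in $\cL_c$, we can approximate its $k$-th term to
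within $1/k$ by a critical point with $\ep_k<1/k$ and apply Lemma~\ref{lem1}. This shows
that $\cL_c$ is compact for convergence in $C^0\cap H$. Since uniformly close maps are
homotopic, we obtain:
\begin{itemize}
\item[(F)] Only finitely many free homotopy classes meet $\cL_c$, and in each of them the
energy has a minimum on $\cL$. In particular, $G_{c'}=G_c$ if $c'>c$ is close enough
to $c$.
\end{itemize}

\begin{de}
A continuous function $\chi$ on $\overline\bn$, of class $C^2$ on $\bn$, {\em peaks} if its
Hessian at $0$ is negative definite and $\chi(a)<\chi(0)$ for all $a\neq0$.
\end{de}

This property is stable in the following sense.
\begin{itemize}
\item[(P)] If $\chi$ peaks, $\chi_k\to\chi$ uniformly on $\overline\bn$ and in $C^2$ near
$0$, and $d\chi_k(0)=0$, then $\chi_k$ peaks for large $k$.
\end{itemize}
Indeed, for large $k$, $\chi_k$ is strictly concave on a fixed small ball about $0$, and
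smaller than $\chi_k(0)$ outside it. The next lemma is due to El Soufi (\cite{ES}).

\begin{lem}\label{lem2}
If $\phi:\sn^m\to N$ is harmonic and not constant, then $E\circ D_\phi$ peaks. In
particular, $\phi$ has index at least $m+1$.
\end{lem}

\begin{proof}
Write $a=\tanh(t/2)\,p$, so that $\lambda_a=(\cosh t-s\sinh t)^{-1}$. The function
$F=\lambda_a^{m-2}$ of the variable $s$ satisfies
$$F'=(m-2)\sinh t\;\lambda_a^{m-1},\qquad (1-s^2)F'-(m-2)sF=-\partial_tF .$$
By \eqref{change} and \eqref{stress},
$$\frac{d}{dt}E(\phi\circ\gamma_a)=-(m-2)\sinh t\int\lambda_a^{m-1}|d\phi(X)|^2 .$$
The integral is positive, for otherwise $\phi$ would be constant on every meridian through
$p$, hence constant. So $E\circ D_\phi$ decreases strictly along each radius, with negative
second derivative at the origin.
\end{proof}

\begin{lem}\label{lem3}
Let $0<\delta<c$. If $\ep$ is small enough, every critical point $z$ of $E_\ep$ of index at
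most $m+1$, with $\delta\leqslant E_\ep(z)\leqslant c$, has the following properties:\\
i) $z$ takes its values in $\Omega$ and $\Pi\circ z$ is homotopic to a map of $\cL_c$;\\
ii) $E_\ep\circ D_z$ peaks and is less than $\delta$ on $\partial\bn$.
\end{lem}

\begin{proof}
Suppose that $z_k$ are counter-examples, with $\ep_k\to0$. By Lemma~\ref{lem1}, we may
assume that they converge to $\phi\in\cL_c$, with $E(\phi)\geqslant\delta$. So i) holds for
large $k$. For $a\in\bn$, \eqref{change} gives
$$\chi_k(a):=E_{\ep_k}(D_{z_k}(a))
=\int\Big(\tfrac12|dz_k|^2\lambda_a^{m-2}+\ep_k^{-2}W(z_k)\,\lambda_a^m\Big).$$
Now $|dz_k|^2\to|d\phi|^2$ in $L^{m/2}$ by the Lipschitz bound, $\ep_k^{-2}W(z_k)\to0$
uniformly, and $\int\lambda_a^m=\vol(\sn^m)$. Hence $\chi_k\to E\circ D_\phi$ uniformly on
$\overline\bn$ and in $C^2$ near $0$. Also $d\chi_k(0)=0$, as $z_k$ is critical. By
Lemma~\ref{lem2} and (P), ii) holds for large $k$, a contradiction.
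\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $c>E^*(\psi)$. We will show that the class of $\psi$ lies in $G_c$.

Since $W$ dominates a multiple of $\dist(\cdot,N)^2$, the Poincar\'e inequality gives
$\dist(\bar u,N)^2\leqslant CE_\ep(u)$, with $C$ independent of $\ep\leqslant1$. Choose
$0<\delta<c/3$ so small that
$$b(u)=\Pi(\bar u)\in N$$
is defined and continuous on $\{E_\ep\leqslant3\delta\}$. Then fix $\ep$ as in
Lemma~\ref{lem3}.

\smallskip
\noindent{\em Step 1: a Morse function.}
Give $H$ the scalar product
$$\langle u,v\rangle_H=\int\big(\langle du,dv\rangle+2\ep^{-2}\langle u,v\rangle\big).$$
As $DW(x)-2x$ is compactly supported, the gradient of $E_\ep$ is the identity plus a $C^2$
map with relatively compact image and compact differential. It is therefore proper and
Fredholm of index zero. By the Sard-Smale theorem (\cite{Sma}), it has regular values $y$
arbitrarily close to $0$. For such a $y$, the function
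$$f=E_\ep-\langle y,\cdot\rangle_H$$
satisfies the Palais-Smale condition and has finitely many critical points, all
non-degenerate and of finite index. Write $f^t=\{f\leqslant t\}$. The sets $f^c$ are
bounded uniformly in $\|y\|\leqslant1$. So, for $y$ small, $b$ is defined on $f^{2\delta}$,
and
\begin{equation}\label{sweep}
f\circ D_\psi\leqslant\tfrac12(E^*(\psi)+c)\ \text{ on }\overline\bn,\qquad
f\circ D_\psi\leqslant\delta\ \text{ on }\partial\bn .
\end{equation}

We claim that, for $y$ small, every critical point $\zeta$ of $f$ of index at most $m+1$,
with $\delta\leqslant f(\zeta)\leqslant c$, is the centre $D(0)$ of a continuous map
$D:\overline\bn\to H$, smooth on $\bn$, such that
\begin{itemize}
\item[(D)] $f\circ D$ peaks, $f\circ D<\delta$ on $\partial\bn$, and $b\circ D|_{\partial\bn}$
is homotopic to a map of $\cL_c$.
\end{itemize}
Otherwise there are regular values $y_k\to0$, with functions $f_k$ and critical points
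$\zeta_k$, for which no such disc exists. By properness, a subsequence of $\zeta_k$
converges in $H$ to a critical point $z$ of $E_\ep$ with
$\delta\leqslant E_\ep(z)\leqslant c$. The Hessians converge in norm, so $z$ has index at
most $m+1$ and Lemma~\ref{lem3} applies to it. Put $D_k=D_z+(\zeta_k-z)$. Then
$f_k\circ D_k\to E_\ep\circ D_z$ uniformly and in $C^2$ near $0$, and $0$ is a critical
point of $f_k\circ D_k$. Moreover $b\circ D_k|_{\partial\bn}\to\Pi\circ z$ uniformly. By
(P), $D_k$ satisfies (D) for large $k$. This proves the claim, and we fix such a $y$.

\smallskip
\noindent{\em Step 2: an extension problem.}
Attach to $N$ one $(m+1)$-cell for each free homotopy class meeting $\cL_c$. Then attach
cells of dimension at least $m+2$ to kill all the homotopy groups above dimension $m$. The
resulting space $Y$ satisfies
$$\ker\big(\pi_m(N)\to\pi_m(Y)\big)=G_c,\qquad \pi_k(Y)=0\quad(k\geqslant m+1).$$
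Choose regular values $\delta'\in(\delta,2\delta)$ and $c'<c$ of $f$, with $c'$ larger than
both $2\delta$ and $\frac12(E^*(\psi)+c)$. We show that $b:f^{\delta'}\to N\subset Y$
extends continuously to $f^{c'}$.

By the Morse theory of Hilbert spaces (\cite{Pa}), the sublevel sets retract onto one
another between critical values, and it suffices to cross one critical value
$t\in(\delta',c')$. For small $\eta>0$, the set $f^{t+\eta}$ retracts onto $f^{t-\eta}$ with
one cell attached for each critical point $\zeta$ at level $t$. In a Morse chart about
$\zeta$, where
$$f=t+|x_+|^2-|x_-|^2,$$
this cell is $\{x_+=0,\ |x_-|^2\leqslant\eta\}$, and its dimension $k$ is the index of
$\zeta$. Assume that $b$ has been extended to $f^{t-\eta}$. We must check that it is
null-homotopic in $Y$ on the boundary $S$ of each cell.

If $k\geqslant m+2$, this holds because $\pi_{k-1}(Y)=0$. If $k\leqslant m+1$, take a disc
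$D$ centred at $\zeta$ and satisfying (D). The Hessian of $f\circ D$ at $0$ is negative
definite, so the differential of $x_-\circ D$ at $0$ is injective. Hence $k=m+1$ and
$x_-\circ D$ is a local diffeomorphism at $0$. Restrict $D$ to a small sphere about $0$.
Shrinking $x_+$ to zero and then rescaling $x_-$ deforms this restriction, inside
$\{f<t\}$, to a map of degree $\pm1$ onto $S$. Since $f\circ D$ peaks, the same restriction
is homotopic in $\{f<t\}$ to $D|_{\partial\bn}$.

There is no critical value in $[t-\eta,t)$, so the gradient flow pushes these homotopies
into $f^{t-\eta}$ without moving their ends. Thus, up to a reflection, $b|_S$ is homotopic
to $b\circ D|_{\partial\bn}$. By (D), the latter is homotopic to a map of $\cL_c$, which is
null-homotopic in $Y$. This gives the extension.

\smallskip
\noindent{\em Step 3: conclusion.}
By \eqref{sweep}, $D_\psi$ maps $\overline\bn$ into $f^{c'}$ and $\partial\bn$ into
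$f^{\delta'}$. On $\partial\bn$ we have $b\circ D_\psi=\psi$. So $\psi$ is null-homotopic in
$Y$ and its class lies in $G_c$. Letting $c$ decrease to $E^*(\psi)$ and using (F), we obtain
\begin{equation}\label{key}
[\psi]\in G_{E^*(\psi)} .
\end{equation}
By Lemmas~\ref{lem1} and~\ref{lem2}, the non-constant maps of $\cL$ have index exactly
$m+1$.
\end{proof}

\section{The characterization of minimizers}

We return to dimension four, where the inequality $\cB\geqslant2E^*$ turns the harmonic
generators into minimizers of the bienergy.

\begin{thm}\label{thm3}
Assume that $N$ has no stable cones up to dimension four. Then there is a set $\cG$ of
non-trivial free homotopy classes of maps $\sn^4\to N$ with the following properties.\\
i) $\cG$ generates $\pi_4(N)$. More precisely, the class of any smooth map $\psi$ lies in
the subgroup generated by the $\alpha\in\cG$ with $\beta(\alpha)\leqslant\cB(\psi)$.\\
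ii) Every $\alpha\in\cG$ contains a smooth minimizer $\psi$, and $\psi\circ\sigma$ is a
proper biharmonic map on $\rn^4$.\\
iii) The minimizers in $\alpha\in\cG$ are exactly the maps $\phi\circ\gamma_a$, where
$a\in\bn$ and $\phi:\sn^4\to N$ has least energy among the harmonic maps in $\alpha$.
Moreover $\beta(\alpha)=2E(\phi)$.
\end{thm}

\begin{proof}
Call $\phi\in\cL$ {\em primitive} if its class does not lie in the subgroup generated by
the maps of $\cL$ of smaller energy, and let $\cG$ be the set of classes of primitive maps.
By (F), the least energies of the classes meeting $\cL$ take finitely many values below
any bound. An induction on these values shows that $G_c$ is generated by the primitive
maps of energy at most $c$.

Let $\phi$ be primitive and let $\psi$ be homotopic to $\phi$. By \eqref{key}, the class of
$\phi$ lies in $G_{E^*(\psi)}$, so $E^*(\psi)\geqslant E(\phi)$. As $\phi$ is harmonic,
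Proposition~\ref{prop1} gives
\begin{equation}\label{chain}
\cB(\psi)\geqslant2E^*(\psi)\geqslant2E(\phi)=\cB(\phi).
\end{equation}
Therefore $\phi$ is a minimizer. Its bienergy $\cB(\phi)$ is positive, so $\phi\circ\sigma$
is not harmonic, and ii) follows. Statement i) follows from \eqref{key} and
$2E^*\leqslant\cB$.

Applied to a harmonic $\psi$, \eqref{chain} shows that $\phi$ has least energy among the
harmonic maps of its class. If $\psi$ is any minimizer, then equality holds in
\eqref{chain}. By Proposition~\ref{prop1}, some $\psi\circ\gamma_a$ is harmonic, and its
energy is $\frac12\cB(\psi)=E(\phi)$. Conversely, by \eqref{berard}, all the maps described
in iii) satisfy $\cB=2E(\phi)$.
\end{proof}

\begin{cor}\label{cor2}
Under the same assumption, if $\pi_4(N)\neq0$, the infimum of $\cB$ over all homotopically
non-trivial maps is attained. Every map attaining it is a harmonic map composed with a
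conformal transformation of $\sn^4$.
\end{cor}

\begin{proof}
By (F), there is a map $\phi$ of least energy among the homotopically non-trivial maps of
$\cL$. If $\psi$ is not null-homotopic, then $G_{E^*(\psi)}\neq0$ by \eqref{key}, so
$E^*(\psi)\geqslant E(\phi)$. Thus \eqref{chain} holds and we conclude as before.
\end{proof}

It remains to recognize targets without stable cones. The following criterion adapts the
method of Schoen and Uhlenbeck for round spheres (\cite{SU2}), with the refined Kato
inequality used in~\cite{LW2}.

\begin{prop}\label{prop2}
Let $\kappa$ be a positive continuous function on $N$ which bounds the sectional curvatures
from above. Suppose that there are vector fields $Y_1,\dots,Y_q$ on $N$ such that
$\sum_l|Y_l|^2=1$ and
\begin{equation}\label{criterion}
\sum_l\Big(\langle R^N(\xi,Y_l)Y_l,\xi\rangle-|\nabla_\xi Y_l|^2\Big)>\tfrac{\kappa}{3}\,|\xi|^2
\end{equation}
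for all non-zero $\xi\in TN$. Then $N$ has no stable cones up to dimension four.
\end{prop}

\begin{proof}
By compactness, the left-hand side of \eqref{criterion} is at least
$(\frac\kappa3+\theta)|\xi|^2$ for some $\theta>0$. Let $w:\sn^j\to N$ be harmonic and not
constant, put $\rho=|dw|^2$, and write $\kappa$ for $\kappa\circ w$. For a function $u$ on
$\sn^j$, sum $Q_w(uY_l\circ w)$ over $l$. The cross terms cancel, since $\sum_l|Y_l|^2$ is
constant, and we get
\begin{equation}\label{average}
\mu(w)\int u^2\leqslant\int\Big(|du|^2-\big(\tfrac\kappa3+\theta\big)\rho\,u^2\Big).
\end{equation}

If $j=2$, then $w$ is a branched minimal immersion, with area element $\frac12\rho$ and
Gauss curvature at most $\kappa$. The Gauss-Bonnet formula gives
$\int\kappa\rho\geqslant8\pi$. Taking $u=1$, we find $\mu(w)\leqslant-\frac23<-\frac14$.

If $j=3$, the Bochner formula gives
$$\tfrac12\Delta\rho\geqslant|\nabla dw|^2+2\rho-\tfrac23\kappa\rho^2 .$$
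Each component of $\nabla dw$ is a trace-free symmetric $3\times3$ matrix, whose squared
operator norm is at most $\frac23$ of its squared norm. Hence
$|d\rho|^2\leqslant\frac83\,\rho\,|\nabla dw|^2$. For $u=(\rho+\eta)^{1/4}$, with $\eta>0$,
it follows that
\begin{align*}
\Delta u&=\tfrac14(\rho+\eta)^{-3/4}\Delta\rho-\tfrac3{16}(\rho+\eta)^{-7/4}|d\rho|^2\\
&\geqslant(\rho+\eta)^{-3/4}\big(\rho-\tfrac\kappa3\rho^2\big),
\end{align*}
so $\int|du|^2\leqslant\int(\rho+\eta)^{-1/2}(\frac\kappa3\rho^2-\rho)$. Inserting this in
\eqref{average} and letting $\eta\to0$, we obtain
$$\mu(w)\int\rho^{1/2}\leqslant-\int\rho^{1/2}-\theta\int\rho^{3/2},$$
and $\mu(w)<-1$.
\end{proof}

\begin{prop}\label{prop3}
Let $N$ be a closed convex hypersurface of $\rn^5$ whose principal curvatures
$k_1\leqslant\dots\leqslant k_4$ satisfy $k_1>\frac23k_4>0$ at every point. Then there is a
smooth harmonic map $\phi:\sn^4\to N$ of odd degree such that $\phi\circ\sigma$ is proper
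biharmonic and minimizes the bienergy in its class. The same holds for all metrics on $N$
which are $C^2$-close to the induced one.
\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_5$ be one half of the tangential parts of an orthonormal basis of $\rn^5$,
so that $\sum_l|Y_l|^2=1$. If $A$ is the shape operator, the Gauss equation shows that the
left-hand side of \eqref{criterion} is
$$\tfrac14\big((\tr A)\langle A\xi,\xi\rangle-2|A\xi|^2\big).$$
We can take $\kappa=k_3k_4$, so we need $k_i(\tr A-2k_i)>\frac43k_3k_4$ for each $i$. As
$x\mapsto x(\tr A-2x)$ is concave, it is enough to check $i=1$ and $i=4$:
\begin{align*}
k_1(k_2+k_3+k_4-k_1)&\geqslant k_1(k_3+k_4)>\tfrac43k_3k_4,\\
k_4(k_1+k_2+k_3-k_4)&>k_4\big(\tfrac13k_4+k_3\big)\geqslant\tfrac43k_3k_4 .
\end{align*}
After renormalizing the $Y_l$, Condition~\eqref{criterion} persists under $C^2$-small
changes of the metric. Finally, $N$ is diffeomorphic to $\sn^4$ and a generating set of
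$\pi_4(N)=\mathbb Z$ contains an odd element, so Theorem~\ref{thm3} applies.
\end{proof}

\begin{ex}
1) The principal curvatures of an ellipsoid of $\rn^5$ with semi-axes
$a_1\leqslant\dots\leqslant a_5$ satisfy $k_1/k_4\geqslant a_1^2/a_5^2$. So
Proposition~\ref{prop3} applies as soon as $2a_5^2<3a_1^2$, including when the five axes are
distinct and the isometry group is finite. Unless the ellipsoid is round, the minimizers are
not conformal, because a conformal harmonic map in dimension four has constant dilation.\\

2) The absence of stable cones depends only on the universal cover of $N$. It passes to
Riemannian products, since the Hessian of the energy splits, and it holds trivially in
non-positive curvature. Theorem~\ref{thm3} therefore applies to any product of
hypersurfaces as in Proposition~\ref{prop3} and of closed non-positively curved manifolds,
and to the Riemannian quotients of such a product.\\

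3) In the ellipsoid $x_1^2+\dots+x_4^2+x_5^2/\ell^2=1$, the equatorial three-sphere has
$\mu=\min(-1,-3/\ell^2)$. Its cone is thus stable for $\ell\geqslant\sqrt3$
(cf.~\cite{Ba}), and Theorem~\ref{thm3} does not apply. We do not know whether minimizers
exist for these targets.
\end{ex}

\end{document}
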